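\documentclass[english]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mc}{\mathbb C}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bg}{\mathbf g}
\newcommand{\bmu}{\boldsymbol\mu}

\title[Diagonal invariants of projective reflection groups]
{A corrected basis for the diagonal invariants of projective reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of Caselli's paper \emph{Projective reflection groups} asserts
that certain averaged monomials are a basis of the diagonal invariants of
$G(r,p,q,n)$ in $k$ sets of variables over the tensorial invariants. We show
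that this assertion is false for every $k\geq3$, and we give a short proof of it
for $k\leq2$. We then prove by elementary linear algebra that, for all values of
the parameters, the same monomials do give a basis if an explicit projection is
applied before averaging.
\end{abstract}
\maketitle

\section{Introduction}
Let a finite reflection group $G$ act on $k$ sets of variables. The polynomials
fixed by the diagonal subgroup $\Delta G$ form a free module over those fixed by
the whole of $G^k$, and it is natural to ask for an explicit basis. For the
symmetric group, the Hilbert series of this module is governed by a bijection of
Garsia and Gessel \cite{GG}. For $k=2$, bases made of averaged descent monomials
are known in type $A$ \cite{GS,Al,BL} and in type $B$ \cite{BB,Go}. Caselli
\cite[Theorem 8.4]{Ca} stated a result for all $k$ and all projective reflection
groups $G=G(r,p,q,n)$. He attaches a monomial $X^{A(\bg)}$ to each $k$-tuple
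$\bg$ with product $1$ in the dual group $G^*$, and asserts that the averages
$(X^{A(\bg)})^\#$ form a basis.

That theorem cannot be proved as stated, because \emph{it is false}. It fails for
all $r,p,q$ when $k\geq4$ and $n\geq3$, and also when $k\geq3$ and $n\geq4$
(Propositions \ref{four} and \ref{three}). We refer throughout to the arXiv
version of February 2009, and we know of no earlier correction. In this work we
prove two results in its place.
\begin{itemize}
\item For $k\leq2$ the statement holds unchanged, for all groups $G(r,p,q,n)$
(Theorem \ref{two}). No larger $k$ has this property.
\item For all $k$ and all groups $G(r,p,q,n)$ the polynomials
$(\Pi X^{A(\bg)})^\#$ form a basis, where $\Pi$ is an explicit projection
(Theorem \ref{main}). The index set and the degrees are those of \cite{Ca}.
\end{itemize}
The second result includes the small cases $n=2<k$ and $n=k=3$, in which we do
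not decide whether $\Pi$ can be omitted. The argument of \cite{Ca} relies on the
Garsia--Gessel theorem, on the Cohen--Macaulay property, and on Chevalley's
description of the coinvariant algebra. Our proofs quote none of these. They use
triangular matrices and the rearrangement inequality.

Most of the ingredients have precedents. Lemma \ref{sort} is
\cite[Theorem 8.3]{Ca}, which extends \cite{GG}; we reprove it in one paragraph.
For a version for Coxeter groups see Reiner \cite{Re}, where, as we recall, the
passage from two to three factors already obstructs shellability. Lemma
\ref{straight} and Theorem \ref{two} are straightening arguments in the manner of
\cite{Al,ABR,BL,BB,Go}, here governed by sums of squares. The projection $\Pi$ is
built from operators of Cherednik \cite{Ch} and Dunkl--Opdam \cite{DO} with the
derivative term removed, and we diagonalize them by the recursion of Knop and
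Sahi \cite{KS}. Griffeth \cite{Gr} used such operators in one set of variables to
find a basis of the coinvariant algebra of $G(r,p,n)$. Bechtloff Weising
\cite{BW} introduced Cherednik operators in several sets of variables, with
generic parameters, and symmetrized their eigenvectors to get a vector space
basis of the Hecke invariants. Our operators are a degenerate analogue of his
that is linear over the tensorial invariants.

We fix notation in \S\ref{groups} and give the counterexamples in
\S\ref{counter}. In \S\ref{sorting} we decompose exponent matrices by sorting
their columns, which is enough to settle the case $k\leq2$ in \S\ref{twosets}. We
construct $\Pi$ in \S\ref{projection} and prove the corrected theorem in
\S\ref{basis}. The last two sections do not depend on \S\ref{counter} or
\S\ref{twosets}.

\section{The groups $G(r,p,q,n)$ and their invariants}\label{groups}
Fix positive integers $r,p,q,n,k$ with $p\mid r$, $q\mid r$ and $pq\mid rn$.
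Permutations are multiplied from left to right, and $\sigma\in S_n$ is identified
with the vector $(\sigma(1),\ldots,\sigma(n))$. For $c\in\mathbb Z^n$ we put
$|c|=\sum_j c_j$ and $c\circ\sigma=(c_{\sigma(1)},\ldots,c_{\sigma(n)})$. A
\emph{partition} is a weakly decreasing vector in $\mathbb N^n$.

Let $[\sigma;c]$ be the monomial matrix with entry $\zeta_r^{c_j}$ in position
$(j,\sigma(j))$, where $\zeta_r$ is a primitive $r$-th root of unity. Then
\begin{equation}\label{product}
[\sigma;c]\,[\tau;d]=[\sigma\tau;\,c+d\circ\sigma].
\end{equation}
The matrices with $p\mid|c|$ form the group $G(r,p,n)$. Writing $C_q$ for the
scalar group of order $q$, we let $G=G(r,p,q,n)=G(r,p,n)/C_q$ and
$G^*=G(r,q,n)/C_p$. Put
\[
L=r\mathbb Z^n+\mathbb Z\,(r/p,\ldots,r/p),
\]
and let $\Par$ be the set of partitions in $L$. Note that $q\mid|v|$ for all
$v\in L$, and that $[\sigma;c]=[\sigma;d]$ in $G^*$ if and only if $c-d\in L$.

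Each $g=[\sigma;c]\in G^*$ has a partition $\lambda(g)$, defined in
\cite[\S5]{Ca}, which can be described as follows. Its last part is the least
nonnegative residue of $c_n$ modulo $r/p$. The difference
$\lambda_j(g)-\lambda_{j+1}(g)$ is the least integer congruent to $c_j-c_{j+1}$
modulo $r$ that is nonnegative, and is positive if $\sigma(j)>\sigma(j+1)$. In
particular $g=[\sigma;\lambda(g)]$. Let
\[
\Gamma=\{\bg=(g_1,\ldots,g_k)\in(G^*)^k:\ g_1\cdots g_k=1\}.
\]
For $\bg\in\Gamma$, with underlying permutations $\sigma_1,\ldots,\sigma_k$, and
for $\bmu=(\mu^{(1)},\ldots,\mu^{(k)})\in\Par^k$, let $A(\bg,\bmu)$ be the
$k\times n$ matrix whose $l$-th row is
\[
\big(\lambda(g_l)+\mu^{(l)}\big)\circ(\sigma_1\cdots\sigma_{l-1}).
\]
The matrix used in \cite{Ca} is $A(\bg)=A(\bg,0)$.

Let $X_l=(x_{l,1},\ldots,x_{l,n})$ and $P=\mc[X_1,\ldots,X_k]$. A matrix
$A\in\mathbb N^{k\times n}$ with rows $a_1,\ldots,a_k$ gives the monomial
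$X^A=\prod x_{l,j}^{a_{l,j}}$. The group $G^k$ acts on the span $S$ of the
monomials whose row sums are divisible by $q$. We write
\[
T=S^{G^k},\qquad D=S^{\Delta G}
\]
for the \emph{tensorial} and the \emph{diagonal} invariants, $T_+$ for the
positive degree part of $T$, and $f^\#$ for the average of $f$ over $\Delta G$.
Averaging is a $T$-linear projection of $S$ onto $D$, so
$(S/T_+S)^{\Delta G}\cong D/T_+D$. A $T$-basis of $D$ therefore gives a
$\mc$-basis of this quotient.

The group $G(r,p,n)$ is generated by $S_n$ and its diagonal matrices. A monomial
$x^a$ is fixed by the latter if and only if $r\mid\langle a,c\rangle$ whenever
$p\mid|c|$. Testing $c=e_i-e_j$ and $c=pe_n$ shows that this means $a\in L$.
Hence $T$ has the $\mc$-basis
\[
m_{\bmu}=m_{\mu^{(1)}}(X_1)\cdots m_{\mu^{(k)}}(X_k),\qquad\bmu\in\Par^k,
\]
where $m_\mu$ is the monomial symmetric polynomial.

Call $A$ \emph{admissible} if its row sums are divisible by $q$ and
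$a_1+\cdots+a_k\in L$, and let $Q$ be the span of the admissible monomials. By
the same criterion $D=Q^{S_n}$, where $S_n$ permutes the columns, and on $Q$ the
map $\#$ is the average over $S_n$. Call $A$ \emph{sorted} if its columns are
weakly decreasing in lexicographic order, and let $\mathcal B$ be the set of
sorted admissible matrices. Then $\{(X^A)^\#:A\in\mathcal B\}$ is a $\mc$-basis
of $D$.

\section{Counterexamples}\label{counter}
The assertion of \cite[Theorem 8.4]{Ca} is that
\[
\mathcal F=\{(X^{A(\bg)})^\#:\bg\in\Gamma\}
\]
is a basis of $D$ over $T$, or equivalently of $D/T_+D$ over $\mc$. In this
section we disprove both forms. We regard $\sigma\in S_n$ as $[\sigma;0]\in G^*$,
so that $\lambda_j(\sigma)$ is $r$ times the number of descents of $\sigma$ in
positions $\geq j$. Final fixed points are omitted from one-line notation, and
$x_j,y_j,z_j,w_j$ stand for $x_{1,j}^r,x_{2,j}^r,x_{3,j}^r,x_{4,j}^r$.

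\begin{prop}\label{four}
If $k\geq4$ and $n\geq3$, then two distinct members of $\mathcal F$ are equal in
$D/T_+D$.
\end{prop}
\begin{proof}
Let $\alpha=213$ and $\beta=312$, so that
$\lambda(\alpha)=\lambda(\beta)=(r,0,\ldots,0)$. The tuples
$(\alpha,\beta,\alpha,\beta,1,\ldots,1)$ and
$(\beta,\alpha,\beta,\alpha,1,\ldots,1)$ have partial products $213$, $132$,
$231$, $123$ and $312$, $321$, $213$, $123$ respectively. So they lie in
$\Gamma$, and their monomials are $x_1y_2z_1w_3$ and $x_1y_2z_3w_2$. Write
$p_x=\sum_jx_j$, $p_{xz}=\sum_jx_jz_j$, and so on. By inclusion--exclusion,
\begin{align*}
\tfrac{n!}{(n-3)!}\,(x_1y_2z_1w_3)^\#
&=p_{xz}p_yp_w-p_{xyz}p_w-p_{xzw}p_y-p_{xz}p_{yw}+2p_{xyzw},\\
\tfrac{n!}{(n-3)!}\,(x_1y_2z_3w_2)^\#
&=p_{yw}p_xp_z-p_{xyw}p_z-p_{yzw}p_x-p_{xz}p_{yw}+2p_{xyzw}.
\end{align*}
Since $p_x,p_y,p_z,p_w\in T_+$, the difference lies in $T_+D$.
\end{proof}

\begin{prop}\label{three}
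If $k\geq3$ and $n\geq4$, then $\mathcal F$ does not span $D/T_+D$.
\end{prop}
\begin{proof}
Consider the column vectors $u_a=e_a-\frac1n(e_1+\cdots+e_n)$ and the matrices
$K_{ab}=u_au_b^{\mathsf T}-u_bu_a^{\mathsf T}$. Let $\kappa$ be the linear map on
$\mc[t_1,\ldots,t_n]$ that sends $t_a^{2r}t_b^r$ to $K_{ab}$ for $a\neq b$, and
sends all other monomials to $0$.

We claim that $\kappa(m_\mu M)=0$ for all nonzero $\mu\in\Par$ and all monomials
$M$. If some $t_a^{2r}t_b^r$ occurs in $m_\mu M$, then $\mu_n=0$, so $r$ divides
every part of $\mu$. Thus $M$ has one of the forms $1$, $t_a^r$, $t_a^{2r}$,
$t_a^rt_b^r$. In each case the claim follows from $\sum_bK_{ab}=0$ and
$K_{ab}+K_{ba}=0$. Hence the linear functional
\[
\ell\big(f_1(X_1)\cdots f_k(X_k)\big)
=\tr\big(\kappa(f_1)\kappa(f_2)\kappa(f_3)\big)\,f_4(0)\cdots f_k(0)
\]
vanishes on $T_+D$. It is $S_n$-invariant, so $\ell(f^\#)=\ell(f)$ for $f\in Q$.
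It does not vanish on $D$, because
\[
\ell(x_1^2x_2\,y_2^2y_3\,z_3^2z_1)=\tr(K_{12}K_{23}K_{31})=1-3/n.
\]

It remains to show that $\ell$ vanishes on $\mathcal F$. Suppose that
$\ell(X^{A(\bg)})\neq0$. Then $g_l=1$ for $l>3$, and $g_1,g_2,g_3$ are
permutations $\sigma_1,\sigma_2,\sigma_3$ with descent set $\{1,2\}$. Read their
indices modulo $3$. Each has $\sigma_l(3)=1$ and $\sigma_l(1)\geq3$, and
$\sigma_{l-1}\sigma_l\sigma_{l+1}=1$ gives $\sigma_{l+1}(\sigma_l(1))=3$. As
$\sigma_{l+1}$ increases from position $3$ on, $\sigma_l(1)\in\{4,5\}$ for all
$l$.

If $\sigma_l(1)=5$, then $\sigma_{l+1}(5)=3$ and $\sigma_{l+1}(4)=2$, which
forces $\sigma_{l+1}=54123$. Repeating the argument, all three permutations equal
$54123$, whose cube is not the identity. So $\sigma_l(1)=4$ and $\sigma_l(4)=3$
for all $l$, that is, $\sigma_l=4213$. Now
$X^{A(\bg)}=x_1^2x_2\,y_3^2y_2\,z_4^2z_2$, and $\ell$ takes on it the value
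$\tr(K_{12}K_{32}K_{42})$. Conjugation by the orthogonal reflection along $u_2$
negates each of the three factors, so this trace is $0$, a contradiction.
\end{proof}

\begin{remark}
The proof in \cite{Ca} claims that all monomials of $m_{\bmu}X^{A(\bg)}$ but one
drop strictly in \emph{multipartition degree}, which is the list of the
decreasing rearrangements of the rows. This is the step that fails. For instance,
the four monomials of $(x_1+x_2)(y_1+y_2)$ have the same multipartition degree,
and they form two orbits.
\end{remark}

\section{Sorting and straightening}\label{sorting}
In this section we sort the columns of a matrix $A\in\mathbb N^{k\times n}$ one
row at a time, starting from the bottom. For $0\leq l\leq k$, list the columns of
the submatrix formed by the rows $l+1,\ldots,k$ in decreasing lexicographic
order, keeping equal columns in their original order. Let
$\pi_l=\pi_l(A)\in S_n$ send $j$ to the position of column $j$ in this list. Thus
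$\pi_k=\id$, and $A$ is sorted if and only if $\pi_0=\id$. For $1\leq l\leq k$
put
\[
v_l=v_l(A)=n\,a_l-\pi_l .
\]
The entries of $v_l$ are distinct, and $\pi_{l-1}$ ranks them from the largest to
the smallest.

\begin{lem}\label{sort}
The map $(\bg,\bmu)\mapsto A(\bg,\bmu)$ is a bijection from $\Gamma\times\Par^k$
onto $\mathcal B$, and $\pi_l(A(\bg,\bmu))=\sigma_1\cdots\sigma_l$ for all $l$.
\end{lem}
\begin{proof}
Call $(\sigma,\lambda)\in S_n\times\mathbb N^n$ \emph{compatible} if
$n\lambda-\sigma$ is strictly decreasing, that is, if $\lambda$ is a partition
that drops strictly at each descent of $\sigma$. Given $A$, define $\sigma_l$ and
$\lambda^{(l)}$ by $\pi_l=\pi_{l-1}\sigma_l$ and
$a_l=\lambda^{(l)}\circ\pi_{l-1}$. Then
$v_l=(n\lambda^{(l)}-\sigma_l)\circ\pi_{l-1}$, so to say that $\pi_{l-1}$ ranks
$v_l$ is to say that $(\sigma_l,\lambda^{(l)})$ is compatible. Working from $l=k$
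to $l=1$, we obtain a bijection between matrices and sequences of $k$ compatible
pairs. By the definition of $\lambda(g)$, the compatible pairs with
$q\mid|\lambda|$ correspond bijectively to the pairs $(g,\mu)\in G^*\times\Par$,
through $g=[\sigma;\lambda]$ and $\mu=\lambda-\lambda(g)$. Finally
$\pi_0\sigma_1\cdots\sigma_k=\id$, so $A$ is sorted if and only if
$\sigma_1\cdots\sigma_k=\id$. In that case \eqref{product} gives
$g_1\cdots g_k=[\id;a_1+\cdots+a_k]$, which is $1$ if and only if
$a_1+\cdots+a_k\in L$.
\end{proof}

Write $B\prec A$ if the sequence of Euclidean norms
$(\|v_k\|,\ldots,\|v_1\|)$ is lexicographically smaller for $B$ than for $A$.
This holds whenever $B$ and $A$ agree below row $l$ and
$\|v_l(B)\|<\|v_l(A)\|$. By \emph{lower terms} we mean a linear combination of
monomials $X^B$ with $B\prec A$.

\begin{lem}\label{straight}
If $A=A(\bg,\bmu)$, then $m_{\bmu}X^{A(\bg)}=X^A+\text{lower terms}$.
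\end{lem}
\begin{proof}
By Lemma \ref{sort}, $A$ and $A(\bg)$ have the same permutations $\pi_l$. The
product is the sum of the $X^B$, where $B$ is obtained by adding a rearrangement
$\nu_l$ of $\mu^{(l)}$ to each row $l$ of $A(\bg)$. The choice
$\nu_l=\mu^{(l)}\circ\pi_{l-1}$ gives $A$. If $B\neq A$ and $l$ is the last row
where they differ, then $v_l(B)=v_l(A(\bg))+n\nu_l$. The entries of
$v_l(A(\bg))$ are distinct and ranked by $\pi_{l-1}$. By the rearrangement
inequality, this norm is largest for $\nu_l=\mu^{(l)}\circ\pi_{l-1}$ and for no
other rearrangement. So $B\prec A$.
\end{proof}

\section{Two sets of variables}\label{twosets}
The order $\prec$ is not invariant under permutations of the columns, so Lemma
\ref{straight} cannot simply be averaged. For two rows there is an invariant
substitute.

\begin{thm}\label{two}
If $k\leq2$, then $\{(X^{A(\bg)})^\#:\bg\in\Gamma\}$ is a basis of $D$ over $T$.
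\end{thm}
\begin{proof}
For $k=1$ we have $D=T$ and the family is $\{1\}$, so let $k=2$. All tuples below
are compared lexicographically. For a matrix $B$ with rows $\alpha,\beta$ put
\[
h(B)=\big(\|\alpha\|^2+\|\beta\|^2,\ \langle\alpha,\beta\rangle\big),
\]
which is invariant under $S_n$. Let $A(\bg)$ have rows $a,b$, and let
$\bmu=(\mu,\nu)$. Then $m_{\bmu}(X^{A(\bg)})^\#=\sum_B(X^B)^\#$, where $B$ has
rows $\alpha=a+\mu'$ and $\beta=b+\nu'$, and $\mu',\nu'$ run over the
rearrangements of $\mu,\nu$.

Take a term $B$ that maximizes $h$. Exchanging two entries of $\mu'$, or two of
$\nu'$, cannot increase $h$. Hence
\[
\mu'_i>\mu'_j\Rightarrow(a_i,\beta_i)\geq(a_j,\beta_j),\qquad
\nu'_i>\nu'_j\Rightarrow(b_i,\alpha_i)\geq(b_j,\alpha_j).
\]
In particular $a_i<a_j$ implies $\alpha_i<\alpha_j$, and $b_i<b_j$ implies
$\beta_i<\beta_j$. Therefore
\[
\mu'_i>\mu'_j\Rightarrow(a_i,b_i,\nu'_i)\geq(a_j,b_j,\nu'_j),\qquad
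\nu'_i>\nu'_j\Rightarrow(b_i,a_i,\mu'_i)\geq(b_j,a_j,\mu'_j).
\]
So, after permuting the columns of $B$ within each group of equal columns of
$A(\bg)$, both $\mu'$ and $\nu'$ weakly decrease along every such group. Since
$A(\bg)$ is sorted, its columns are ranked by $\id$ according to $(a_j,b_j)$ and
by $\pi_1=\sigma_1$ according to $(b_j,a_j)$, with ties taken from left to right.
It follows that $\mu'=\mu$ and $\nu'=\nu\circ\sigma_1$, that is,
$B=A(\bg,\bmu)$.

Thus $m_{\bmu}(X^{A(\bg)})^\#$ is a positive multiple of $(X^{A(\bg,\bmu)})^\#$
plus terms with smaller $h$. By Lemma \ref{sort}, in each degree these products
are related to the basis $\{(X^A)^\#:A\in\mathcal B\}$ by an invertible
triangular matrix. So they form a $\mc$-basis of $D$.
\end{proof}

\section{A projection}\label{projection}
We return to arbitrary $k$. Our aim is a $T$-linear projection that is triangular
for $\prec$ and singles out the sorted matrices.

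For $i\neq j$ let $t_{ij}^{(l)}$ exchange $x_{m,i}$ and $x_{m,j}$ for all
$m\leq l$. Thus $t_{ij}^{(0)}=1$, and $s_{ij}=t_{ij}^{(k)}$ exchanges two
columns. The sum of divided differences
\begin{equation}\label{theta}
\theta_{ij}=\sum_{l=1}^k\frac{x_{l,j}}{x_{l,j}-x_{l,i}}
\big(t_{ij}^{(l-1)}-t_{ij}^{(l)}\big)
\end{equation}
maps $P$ to $P$, preserves row sums and is $T$-linear. By telescoping,
$\theta_{ij}+\theta_{ji}=1-s_{ij}$. So we have two expressions for the operator
\begin{equation}\label{Y}
Y_i=i+\sum_{j>i}\theta_{ij}-\sum_{j<i}\theta_{ji}
=1+\sum_{j\neq i}\theta_{ij}+\sum_{j<i}s_{ij}.
\end{equation}

The \emph{colour} of $X^A$ is $a_1+\cdots+a_k\in(\mathbb Z/r\mathbb Z)^n$. Define
a linear operator $\xi_i$ by letting $\xi_iX^A$ be the part of $Y_iX^A$ that has
the colour of $X^A$. For the symmetric group, $\xi_i=Y_i$. Since all monomials of
$m_{\bmu}$ have the same colour, $\xi_i$ is $T$-linear. It also preserves $Q$.

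\begin{lem}\label{triangular}
We have $\xi_iX^A=\pi_0(i)\,X^A+\text{lower terms}$, where $\pi_0=\pi_0(A)$.
\end{lem}
\begin{proof}
Fix $i<j$ and write $t_l=t_{ij}^{(l)}$. Put $\delta_l=1$ if $\pi_l(i)>\pi_l(j)$
and $\delta_l=0$ otherwise. Let $a=a_{l,i}$ and $b=a_{l,j}$. The $l$-th summand
of \eqref{theta} sends $X^A$ to
\[
\begin{cases}
0&\text{if $a=b$, in which case $\delta_{l-1}=\delta_l$ and
$t_{l-1}X^A=t_lX^A$},\\
t_{l-1}X^A+Z&\text{if $a<b$, in which case $\delta_{l-1}=1$},\\
-t_lX^A-Z&\text{if $a>b$, in which case $\delta_{l-1}=0$}.
\end{cases}
\]
Here $Z$ is the sum of the monomials obtained from $t_{l-1}X^A$ by replacing the
exponents $(a,b)$ in row $l$ with $(c,a+b-c)$, for $c$ strictly between $a$ and
$b$.

All these monomials agree with $X^A$ below row $l$, and their vector $v_l$ can
differ from $v_l(A)$ only in the entries $i,j$, whose sum is unchanged. Such a
monomial is lower if these two entries have moved closer together. This happens
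for every term of $Z$, because $|\pi_l(i)-\pi_l(j)|<n$. It happens for $t_lX^A$
if $a<b$ and $\delta_l=1$, or if $a>b$ and $\delta_l=0$. So in all three cases
the summand is
\[
\delta_{l-1}\,t_{l-1}X^A-\delta_l\,t_lX^A+\text{lower terms}.
\]
Summing over $l$ and using $\delta_k=0$, we get
$\theta_{ij}X^A=\delta_0X^A+\text{lower terms}$. By \eqref{Y}, the leading
coefficient for $Y_i$, and hence for $\xi_i$, is
\[
i+\#\{j>i:\pi_0(j)<\pi_0(i)\}-\#\{j<i:\pi_0(j)>\pi_0(i)\}=\pi_0(i).\qedhere
\]
\end{proof}

Say that $f\in P$ has \emph{weight} $u\in S_n$ if its monomials all have the same
row sums and the same colour, and $\xi_if=u(i)f$ for all $i$.

\begin{lem}\label{weights}
\begin{enumerate}
\item Let $f$ have weight $u$ and colour $\gamma$, and let $s=s_{i,i+1}$. Put
$\varepsilon=1$ if $\gamma_i=\gamma_{i+1}$ and $\varepsilon=0$ otherwise. Then
\[
f'=sf+\frac{\varepsilon}{u(i)-u(i+1)}\,f
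\]
has the weight obtained from $u$ by exchanging $u(i)$ and $u(i+1)$.
\item The algebra $P$ is spanned by weight vectors.
\end{enumerate}
\end{lem}
\begin{proof}
Conjugation by a permutation of the columns relabels the indices of the
$\theta_{ij}$ and the $s_{ij}$. So the second expression in \eqref{Y} gives
$sY_is=Y_{i+1}-s$, and $sY_js=Y_j$ for $j\neq i,i+1$. Taking the components that
have the colour of $sf$, we find
\[
\xi_{i+1}sf=s\xi_if+\varepsilon f,\qquad
\xi_isf=s\xi_{i+1}f-\varepsilon f,\qquad
\xi_jsf=s\xi_jf.
\]
Substituting the eigenvalues gives (1).

For (2), let $E_l$ be the span of the weight vectors in
$P_l=\mc[X_1,\ldots,X_l]$. We show that $E_l=P_l$ by induction on $l$. The case
$l=0$ holds because $1$ has weight $\id$. Let $l\geq1$ and $f\in P_l$. Only the
first $l$ summands of \eqref{theta} act on $P_l$, and there
$t_{ij}^{(l)}=s_{ij}$. Hence, for $i,j<n$,
\[
\theta_{ij}(x_{l,n}f)=x_{l,n}\,\theta_{ij}f,\qquad
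\theta_{in}(x_{l,n}f)=x_{l,n}(\theta_{in}+s_{in})f,
\]
and so $Y_i(x_{l,n}f)=x_{l,n}(Y_i+s_{in})f$. Let $\rho$ be the substitution
$x_{m,j}\mapsto x_{m,j-1}$, with $j$ read modulo $n$. By \eqref{Y} we have
$\rho Y_{i+1}\rho^{-1}=Y_i+s_{in}$. Thus $\omega=x_{l,n}\rho$ satisfies
$Y_i\omega=\omega Y_{i+1}$ on $P_l$ for $i<n$. Also $Y_n\omega=\omega Y_1$,
because $Y_1+\cdots+Y_n$ is a scalar by the first expression in \eqref{Y}.

Since $\omega$ permutes the colours, the $\xi_i$ satisfy the same relations with
$\omega$. So $\omega$ sends weight vectors in $P_l$ to weight vectors. By (1),
$E_l$ is also stable under $S_n$. It is therefore stable under multiplication by
$x_{l,n}=\omega\rho^{-1}$, and then by every $x_{l,j}$. As it contains $P_{l-1}$,
it equals $P_l$.
\end{proof}

In particular the $\xi_i$ commute, and we define
\[
\Pi=\prod_{1\leq i<j\leq n}\frac{j-\xi_i}{j-i}.
\]
For $u\in S_n$, the number $\prod_{i<j}\frac{j-u(i)}{j-i}$ is $1$ if $u=\id$. It
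is $0$ otherwise, since then $u(i)>i$ for some $i$. So $\Pi$ is the $T$-linear
projection that fixes the vectors of weight $\id$ and kills those of all other
weights. By Lemma \ref{triangular},
\begin{equation}\label{Pi}
\Pi X^A=\begin{cases}
X^A+\text{lower terms}&\text{if $A$ is sorted},\\
\text{lower terms}&\text{otherwise}.
\end{cases}
\end{equation}
For example, for $G=S_3$ and $k=2$ one finds
$\Pi(x_1y_2)=x_1y_2+x_1y_3+\frac12(x_2y_3+x_3y_2)$, in the notation of
\S\ref{counter}.

\section{A basis for the diagonal invariants}\label{basis}
We can now state and prove the corrected form of \cite[Theorem 8.4]{Ca}.

\begin{thm}\label{main}
For every group $G=G(r,p,q,n)$ and every $k$, the polynomials
\[
\big(\Pi X^{A(g_1,\ldots,g_k)}\big)^\#,\qquad
g_1,\ldots,g_k\in G^*,\quad g_1\cdots g_k=1,
\]
form a basis of $D$ as a free $T$-module, and hence a $\mc$-basis of
$(S/T_+S)^{\Delta G}$. The polynomial indexed by $(g_1,\ldots,g_k)$ is
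homogeneous of degree $|\lambda(g_l)|$ in $X_l$.
\end{thm}
\begin{proof}
We first show that $(\Pi Q)^\#=D$. By Lemma \ref{weights}(2), $Q$ is spanned by
weight vectors. Let $f\in Q$ have weight $u$. If $u=\id$, then $f\in\Pi Q$.
Otherwise $u(i)>u(i+1)$ for some $i$. The vector $f'\in Q$ of Lemma
\ref{weights}(1) then has a weight with fewer inversions, and $(f')^\#$ is a
positive multiple of $f^\#$. By induction on the number of inversions,
$f^\#\in(\Pi Q)^\#$.

Now fix a total degree $d$, and let $N$ be the number of matrices of that degree
in $\mathcal B$, so that $\dim D_d=N$. By \eqref{Pi}, the projection $\Pi$ has
trace $N$ on $Q_d$, so $\dim\Pi Q_d=N$. Hence averaging is an isomorphism from
$\Pi Q_d$ onto $D_d$.

By Lemma \ref{straight} and \eqref{Pi},
\[
m_{\bmu}\,\Pi X^{A(\bg)}=\Pi\big(m_{\bmu}X^{A(\bg)}\big)
=X^{A(\bg,\bmu)}+\text{lower terms}.
\]
By Lemma \ref{sort}, there are $N$ such elements of degree $d$ and their leading
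monomials are distinct. So they form a basis of $\Pi Q_d$, and their averages
$m_{\bmu}(\Pi X^{A(\bg)})^\#$ form a basis of $D_d$. As the $m_{\bmu}$ are a
$\mc$-basis of $T$, the first assertion follows. The second holds because $\Pi$
and $\#$ preserve row sums.
\end{proof}

The Hilbert series identity \cite[Corollary 8.6]{Ca}, which was derived there
from the faulty step, is nevertheless correct.

\begin{cor}
Let $Z_1,\ldots,Z_k$ be $n$-tuples of variables that record the multipartition
degree. Then
\[
\frac{\Hilb(D)(Z_1,\ldots,Z_k)}{\Hilb(T)(Z_1,\ldots,Z_k)}
=\sum_{\bg\in\Gamma}Z_1^{\lambda(g_1)}\cdots Z_k^{\lambda(g_k)}.
\]
\end{cor}
\begin{proof}
By Lemma \ref{sort}, the $(X^{A(\bg,\bmu)})^\#$ form a $\mc$-basis of $D$. Their
multipartition degrees are $(\lambda(g_l)+\mu^{(l)})_l$, and $m_{\bmu}$ has
multipartition degree $\bmu$.
\end{proof}

\end{document}
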